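\documentclass[11pt,reqno]{amsart}
\usepackage[width=150mm,height=220mm,centering]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbf H}
\newcommand{\II}{\mathbf I}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\def\rmd{\mathrm d}
\def\dist{\operatorname{dist}}

\begin{document}

\title[Sharp Local Smoothing on $\T^m\times\R^2$]
{Sharp Local Smoothing Estimates for the Schr\"odinger Equation on $\T^m\times\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B65, 35Q41, 42B37.}
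\keywords{Schr\"odinger equation, local smoothing, waveguide, decoupling, incidence geometry}

\begin{abstract}
We prove the local smoothing estimate for the Schr\"odinger equation on $\T^m\times\R^2$ for all $m\geq1$ and $2\le p<\infty$, with the optimal Sobolev index up to the endpoint. The critical exponent is $2+4/(m+4)$, and we reach it for all elliptic phases of order $1<a_0\leq2$. The proof combines the geometric propagation theorem of OpenAI, a new incidence estimate for the scales at which that theorem does not apply, and a gain over refined decoupling at the same scales.
\end{abstract}
\maketitle

\section{Introduction}

On a waveguide $\T^m\times\R^n$, a Schr\"odinger wave disperses in $n$ directions and recurs in the other $m$. The resulting Strichartz estimates and nonlinear problems have been studied extensively; see, for example, \cite{IP,B}. For a real phase $\Phi$ on $\R^{m+n}$, write
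\[
U_\Phi(t)f(x,y)=\sum_{k\in\Z^m}\int_{\R^n}\widehat f(k,\xi)\,e\big(k\cdot x+\xi\cdot y+t\Phi(k,\xi)\big)\rmd\xi .
\]
The phase $\Phi(\omega)=|\omega|^2$ gives the Schr\"odinger equation. The local smoothing problem asks for which $p$ and $s$ one has
\begin{equation}\label{eq:LS}
\|U_\Phi(t)f\|_{L^p(\T^m\times\R^n\times[0,1])}\lesssim\|f\|_{L^p_s(\T^m\times\R^n)}.
\end{equation}
For the Schr\"odinger equation it is necessary that
\[
s\geq\max\Big\{0,\ (m+2n)\Big(\frac12-\frac1p\Big)-\frac2p\Big\},
\]
see \cite{CGSY,ST}. The critical exponent is therefore $2+4/(m+2n)$. Chen, Guo, Shen and Yan \cite{CGSY} reached this Sobolev index, up to the endpoint, for $p\geq2+4/(m+n)$. Sun and Tan \cite{ST} lowered the exponent in every dimension and settled the case $n=1$. For $n=2$ their range is $p\geq2+8/(2m+7)$.

We settle the case $n=2$.

\begin{theorem}\label{thm:main}
Let $m\geq1$, $n=2$ and $\Phi(\omega)=|\omega|^2$. Then \eqref{eq:LS} holds whenever $2\leq p<\infty$ and
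\[
s>\max\Big\{0,\ (m+4)\Big(\frac12-\frac1p\Big)-\frac2p\Big\}.
\]
\end{theorem}

The proof covers the phases of order at most two considered in \cite{ST}.

\begin{theorem}\label{thm:phases}
Let $m\geq1$, $n=2$ and $1<a_0\leq2$. Let $\Phi\in C^1(\R^{m+2})$ be real-valued and smooth away from the origin, where it satisfies $\nabla^2\Phi(\omega)\sim|\omega|^{a_0-2}\mathrm{Id}$ and $|D^\beta\Phi(\omega)|\lesssim|\omega|^{a_0-|\beta|}$ for $|\beta|\geq3$. Then \eqref{eq:LS} holds whenever
\[
2+\frac4{m+4}\leq p<\infty,\qquad s>(m+2a_0)\Big(\frac12-\frac1p\Big)-\frac{a_0}p.
\]
\end{theorem}

By \cite[Theorem 1.2]{ST}, neither the Sobolev index nor the lower bound on $p$ can be decreased, for any such phase. A linear change of the periodic variables shows that $\T^m$ may be replaced by any flat torus. We do not treat the endpoint value of $s$, and our argument does not settle the case $n\geq3$.

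On $\R^n$, Rogers \cite{R} showed that local smoothing follows from restriction estimates for the paraboloid. The recent manuscripts of OpenAI establish the Euclidean problem in the plane \cite{OAI1,OAI2} and then, through the wave equation, in every dimension \cite{OAI3}; see also \cite{XW}. Periodizing the Euclidean estimate in $m+2$ variables gives \eqref{eq:LS} with arbitrarily small $s$ only for $p\leq2+4/(2m+4)$. Thus Theorem \ref{thm:main} requires a further gain from each periodic variable.

The argument of \cite{ST} follows Wang and Wu \cite{WW}, who pair refined decoupling \cite{GIOW} with a bound for the multiplicity of tubes carrying two-ends shadings of density $\lambda$. To reach the critical exponent for $n=2$ in this way, one would need the multiplicity bound $\lambda^{-1}$ in $\R^3$. The geometric propagation theorem of \cite{OAI1}, which rests on the work of Ren and Wang \cite{RW}, gives this bound on ranges of scales where the shadings branch at a constant positive rate. We use it as a black box. It says nothing about the scales at which the shadings do not branch, and these are the subject of our two new estimates.

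First, a range of scales of ratio $M$ without branching costs $M^{4/3}$ in multiplicity, rather than the trivial $M^2$, provided some branching precedes it. This exceeds the desired bound by $M^{1/3}$. Second, refined decoupling can be improved on such a range. Its extremal configuration focuses in all $m+2$ directions, whereas a transverse family of wave packets spreads the large value set in one of them. This gains $M^{1/2}$, apart from a loss of density at much shorter time scales, which the multiplicity bound has not used. The gain is larger than the excess.

Section \ref{sec:prelim} states the results that we quote, and Section \ref{sec:red} reduces the theorems to a broad estimate. Wave packets are treated in Section \ref{sec:packets} and the incidence estimates in Section \ref{sec:geo}. The broad estimate is proved in Section \ref{sec:proof}.

\textbf{Notation.} We put $e(z)=e^{2\pi iz}$,
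\[
d=m+2,\qquad p_c=2+\frac4{d+2},\qquad \cM_L=(\R^m/L\Z^m)\times\R^2 .
\]
Points of $\cM_L$ are written $z=(x,y)$, and $U(t)$ is the Fourier multiplier $e(t\Phi)$ on $\cM_L$. The center of a cube $Q$ is $c_Q$, and the left endpoint of an interval $I$ is $t_I$. Shannon entropy and mutual information are denoted by $\HH$ and $\II$. All random variables take finitely many values.

\section{Preliminaries}\label{sec:prelim}

\subsection{Decoupling}
We call a real $\Phi\in C^\infty(\R^d)$ \emph{normalized} if
\[
|\nabla\Phi(0)|\lesssim1,\qquad\nabla^2\Phi\sim\mathrm{Id},\qquad |D^\beta\Phi|\lesssim_\beta1\quad(|\beta|\geq3).
\]
Estimates for normalized phases will depend on $\Phi$ only through these constants. The following is the theorem of Bourgain and Demeter after parabolic rescaling.

\begin{proposition}[\cite{BD}]\label{prop:BD}
Let $\Phi$ be normalized and $q=2+4/d$. Partition a cube of side $\ell\lesssim1$ into cubes $\tau$ of side $\ell'$. If $F_\tau$ has Fourier support in $\{(\omega,\zeta)\in\R^{d+1}:\omega\in C\tau,\ |\zeta-\Phi(\omega)|\leq C\ell'^2\}$, then
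\[
\Big\|\sum_\tau F_\tau\Big\|_q\lesssim_\varepsilon(\ell/\ell')^\varepsilon\Big(\sum_\tau\|F_\tau\|_q^2\Big)^{1/2}.
\]
\end{proposition}

\subsection{Entropy}
The next lemma turns transversality into an entropy inequality.

\begin{lemma}\label{lem:entropy}
Let $Y,Z_1,\dots,Z_k$ be random variables. Say that a value $z$ of $Z_i$ is compatible with $y$ if $\PP(Y=y,Z_i=z)>0$, and let $f_i(y)$ be the probability that $Z_i$ is compatible with $y$. If $\vartheta>0$ and $\sum_y\prod_if_i(y)^\vartheta\leq A$, then
\[
\HH(Y)\leq\vartheta\sum_i\II(Y;Z_i)+\log A .
\]
The hypothesis holds with $\vartheta=1$ if, for all $z_1,\dots,z_k$, at most $A$ values of $Y$ are compatible with every $z_i$.
\end{lemma}

\begin{proof}
The conditional law of $Z_i$ given $Y=y$ is supported on a set of probability $f_i(y)$. Its relative entropy with respect to the law of $Z_i$ is therefore at least $-\log f_i(y)$, and so $\II(Y;Z_i)\geq-\mathbb E\log f_i(Y)$. Jensen's inequality gives $\HH(Y)+\mathbb E\log\prod_if_i(Y)^\vartheta\leq\log A$. For the last assertion, expand the product and sum first in $y$.
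\end{proof}

\subsection{Incidence Geometry Estimates}
We need the trilinear Kakeya inequality in $\R^4$. It is a case of the theorem of Carbery and Valdimarsson, which extends \cite{BCT,Gu}.

\begin{proposition}[{\cite[Theorem 1]{CV}}]\label{prop:CV}
For $i=1,2,3$, let $f_i$ be a convex combination of indicator functions of $1$-neighborhoods of lines in $\R^4$. If $|v_1\wedge v_2\wedge v_3|\geq\tau$ whenever $v_i$ is the unit direction of a line occurring in $f_i$, then $\int(f_1f_2f_3)^{1/2}\lesssim\tau^{-1/2}$.
\end{proposition}

Identify $(b,y)\in\R^2\times\R^2$ with the line $t\mapsto y+tb$. Fix $0<\kappa<1/10$. For a centered ellipse $E\subset\R^2$ with semiaxes $\ell_1\geq\ell_2$, put
\[
W(E)=\ell_1^{1+\kappa}\ell_2^{1-\kappa}.
\]
An \emph{$(E,t,M)$-box} is a set of the form
\[
\{(b,y):\ b\in b_0+E,\ \ y+tb\in y_0+M^{-1}E\}.
\]
An \emph{$E$-box} is an $(E,0,1)$-box. The following is the geometric propagation theorem of \cite{OAI1}. It is formulated there for sequences $M\to\infty$; we use the equivalent uniform version explained after its statement.

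\begin{proposition}[{\cite[Section 2]{OAI1}}]\label{prop:OAI}
For $0<\alpha\leq1$ there is $\varepsilon_0=\varepsilon_0(\alpha,\kappa)>0$ such that the following holds for all $D\geq1$, $\eta>0$ and all sufficiently large dyadic $M$. Let $V$ be a random label determining a point $(b,y)$ of the unit ball, and let $T\in[0,1)$ be random. Assume:
\begin{enumerate}
\item conditionally on any value of $V$, and for $1\leq2^j\leq M$, at most $M^{\varepsilon_0}2^{\alpha j}$ dyadic intervals of length $2^{-j}$ contain $T$ with positive probability, and each does so with probability at most $M^{\varepsilon_0}2^{-\alpha j}$;
\item every $E$-box with $M^{-D}\leq\ell_2\leq\ell_1\leq1$ has probability at most $A\,W(E)$.
\end{enumerate}
Then there is a measure $\nu\leq\PP$ of mass at least $M^{-\eta}$ such that
\[
\nu\big(t\leq T<t+M^{-1},\ (b,y)\in\cQ\big)\leq M^{-1-2\alpha+11\kappa}A\,W(E)
\]
for every $t\in M^{-1}\Z$ and every $(E,t,M)$-box $\cQ$ with $M^{1-D}\leq\ell_2\leq\ell_1\leq1$.
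\end{proposition}

\section{Reductions}\label{sec:red}

In this section $R$ is a power of $4$ and $L\geq R^{1/2}$ is a power of $2$. We call $f\in L^2(\cM_L)$ \emph{admissible} if $\widehat f$ is supported in $[-4,4]^d$ and
\begin{equation}\label{eq:adm}
\sup_y\int|f(x,y)|^2\rmd x\leq R^{m/2}.
\end{equation}

\subsection{Littlewood--Paley Decomposition and Interpolation}

\begin{proposition}\label{prop:linear}
If $\Phi$ is normalized, $L\leq R$ and $f$ is admissible, then
\[
\int_0^R\!\!\int_{\cM_L}|U(t)f|^{p_c}\lesssim_\varepsilon R^{1+\varepsilon}\|f\|_2^2 .
\]
\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:phases}, assuming Proposition \ref{prop:linear}]
Let $\Phi$ be normalized, let $\chi$ be smooth and supported in $[-4,4]^d$, and let $N_p$ be the norm of $U(t)\chi(D)$ from $L^p_yL^2_x$ to $L^p(\cM_L\times[0,R])$. Since
\[
\frac1{p_c}-\frac m2\Big(\frac12-\frac1{p_c}\Big)=1-\frac2{p_c},
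\]
Proposition \ref{prop:linear} gives the restricted type bound $R^{1-2/p_c+\varepsilon}$ at $p_c$. By Plancherel's identity in $x$ and stationary phase in $y$, the kernel of $U(t)\chi(D)$ has $L^2_x$ norm $O((1+t)^{-1}(1+|y|/(1+t))^{-3})$. Hence $N_\infty\lesssim R$. Also $N_2\lesssim R^{1/2}$. Interpolation yields
\begin{equation}\label{eq:Np}
N_p\lesssim R^{1-\frac2p+\varepsilon}\quad(p\geq p_c),\qquad
N_p\lesssim R^{\frac1p-\frac m2(\frac12-\frac1p)+\varepsilon}\quad(2\leq p\leq p_c).
\end{equation}

Now let $\Phi$ be as in the theorems. We may subtract its affine part at the origin. The low frequencies then contribute convolution with a uniformly integrable kernel. For frequencies of size $L$, rescale to $\cM_L$, with phase $L^{-a_0}\Phi(L\,\cdot)$, and let $R$ be the least power of $4$ with $R\geq L^{a_0}$. Cover the unit annulus by small balls. On each ball the phase agrees with a normalized one, obtained by cutting off the remainder of its quadratic Taylor polynomial. By H\"older's inequality in $x$, the norm in \eqref{eq:LS} of this frequency piece, for $s=0$, is
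\[
O\big(L^{-a_0/p}L^{m(1/2-1/p)}N_p\big).
\]
Insert \eqref{eq:Np} and sum over dyadic $L$.
\end{proof}

\subsection{Reduction to a Broad Estimate}

\begin{proposition}\label{prop:broad}
For all $\varepsilon>0$ and $B\geq1$ there is an integer $k$ with the following property. If $\Phi$ is normalized, $L\leq R^B$, and $f_1,\dots,f_k$ are admissible functions whose Fourier supports are pairwise at distance at least $c>0$, then
\[
\int_0^R\!\!\int_{\cM_L}\min_i|U(t)f_i|^{p_c}\lesssim_{\varepsilon,B,c}R^{1+\varepsilon}\sum_i\|f_i\|_2^2 .
\]
\end{proposition}

For each dyadic cube $\theta\subset\R^d$, fix a real tensor product bump $\varphi_\theta$ adapted to $2\theta$, so that $\sum\varphi_\theta^2=1$ over the cubes of any one size. Put $P_\theta=\varphi_\theta(D)$. If $\theta$ has side $1/\rho\le1$, integration by parts bounds the kernel of $U(t)P_\theta$ on $\R^d$ by
\begin{equation}\label{eq:kernel}
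C_N\rho^{-d}(1+|t|/\rho^2)^N\big(1+|z+t\nabla\Phi(c_\theta)|/\rho\big)^{-N}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:linear}, assuming Proposition \ref{prop:broad}]
We use the argument of Bourgain and Guth \cite{BG}. Take $B=1/\varepsilon$, the corresponding $k$, and a dyadic $K_0$ with $2\cdot3^dk\leq K_0^\varepsilon$. For a dyadic cube $\tau$, put $f_\tau=\sum_{\theta\subset\tau}P_\theta^2f$, where $\theta$ has side $R^{-1/2}$, and put $u_\tau=U(t)f_\tau$. The multiplier defining $f_\tau$ has a kernel of $L^1$ norm $O(\log^dR)$. So $f_\tau$ satisfies \eqref{eq:adm} up to a logarithmic factor.

Split $\tau$ into $K_0^d$ cubes $\tau'$. At each point, either $|u_\tau|\leq K_0^\varepsilon\max|u_{\tau'}|$, or there are $k$ pairwise nonadjacent cubes $\tau_i$ among them with $|u_\tau|\leq2K_0^d\min_i|u_{\tau_i}|$. Iterate from side $1$ until the side is at most $R^{\varepsilon-1/2}$. For the last cubes, \eqref{eq:kernel} and \eqref{eq:adm} give $\|u_\tau\|_\infty\lesssim R^{d\varepsilon}$, and hence $\int|u_\tau|^{p_c}\lesssim R^{1+C\varepsilon}\|f_\tau\|_2^2$.

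For a larger cube $\tau$, of side $\ell$, apply parabolic rescaling at a corner of $\tau$. The first $m$ coordinates of that corner lie in $L^{-1}\Z^m$, so periodicity is preserved. The pair $(R,L)$ becomes $(\ell^2R,\ell L)$, condition \eqref{eq:adm} is preserved, and $\ell L\leq(\ell^2R)^B$. Proposition \ref{prop:broad} gives
\[
\int\min_i|u_{\tau_i}|^{p_c}\lesssim R^{1+2\varepsilon}\sum_i\|f_{\tau_i}\|_2^2.
\]
Sum over the cubes of each size by orthogonality, and then over the $O(\log R)$ sizes.
\end{proof}

\section{Wave Packet Decomposition and Refined Decoupling}\label{sec:packets}

Let $\Phi$ be normalized. Fix a small $\gamma>0$ and an even integer $J$, and let $R=K^J$, where $K$ is a power of $4$ that is large in terms of $J$ and $\gamma$. Put $r_j=K^{J-j}$ and $\rho_j=r_j^{1/2}$ for $0\leq j\leq J$. Exponents denoted by $C$ do not depend on $\gamma$ or $J$. A quantity is \emph{negligible} if it is $O_{N,J,\gamma}(R^{-N})$ for every $N$.

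\subsection{Wave Packet Decomposition}
A \emph{packet of level $j$} is a triple $v=(I,\theta,Q)$. Here $I\subset[0,R)$ is a dyadic interval of length $r_j$, $\theta\subset\R^d$ is a dyadic cube of side $1/\rho_j$, and $Q\subset\cM_L$ is a dyadic cube of side $\rho_j$. Its \emph{axis} is
\[
z_v(t)=c_Q-(t-t_I)\nabla\Phi(c_\theta).
\]
A coefficient for $v$ is a function $g_v\in L^2(Q)$. Its \emph{amplitude} and its wave are
\[
a_v=\rho_j^{-d}\|g_v\|_2^2,\qquad u_v(t)=U(t-t_I)P_\theta g_v .
\]
By \eqref{eq:kernel},
\begin{equation}\label{eq:decay}
|u_v(z,t)|\lesssim_Na_v^{1/2}(1+|t-t_I|/r_j)^N\big(1+\dist(z,z_v(t))/\rho_j\big)^{-N}.
\end{equation}
The coefficients of $f$ are $1_QP_\theta U(t_I)f$. For each $I$, the corresponding waves add up to $U(t)f$.

A \emph{block} $\fb$ of level $j+1$ consists of the $K^{d/2}$ packets $(I',\theta',Q')$ with given $I'$ and $\theta'$, and with $Q'$ inside a given dyadic cube $\widetilde Q$ of side $\rho_j$. A packet $v=(I,\theta,Q)$ of level $j$ is a \emph{parent} of the block, and of each packet in it, if
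\[
I'\subset I,\qquad2\theta\cap2\theta'\neq\varnothing,\qquad\dist(z_v(t_{I'}),\widetilde Q)\leq K^\gamma\rho_j .
\]
For given $v$ and $I'$ there are $O(K^{d\gamma})$ such blocks. We pass from one level to the next by the rule
\begin{equation}\label{eq:rule}
g_{v'}=1_{Q'}P_{\theta'}\sum_{v\text{ parent of }v'}u_v(t_{I'}).
\end{equation}
All amplitudes below are at most $R^C$. By \eqref{eq:decay}, the packets omitted from \eqref{eq:rule} then contribute negligibly. In particular, \eqref{eq:rule} reproduces the coefficients of an admissible $f$ up to negligible errors.

A \emph{path} is a sequence $v_0,\dots,v_J$ in which $v_j$ is a parent of $v_{j+1}$. Summing geometric series along a path gives, for $j\leq l$ and $t$ in the interval of $v_l$,
\begin{equation}\label{eq:path}
|c_{\theta_j}-c_{\theta_l}|\lesssim1/\rho_l,\qquad\dist(z_{v_j}(t),z_{v_l}(t))\lesssim K^\gamma\rho_j .
\end{equation}

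\subsection{$L^2$ Estimates and Refined Decoupling}
Without the restriction to parents, \eqref{eq:rule} is an $L^2$ contraction for each $I'$. Schur's test and \eqref{eq:decay} control the difference, so
\begin{equation}\label{eq:L2}
\sum_{v'\text{ with interval }I'}\|g_{v'}\|_2^2\leq2\sum_{v\text{ with interval }I}\|g_v\|_2^2 .
\end{equation}

\begin{lemma}\label{lem:step}
Let $S$ and $S'$ be finite sets of packets of levels $j$ and $j+1$. Suppose that the coefficients of level $j$ vanish outside $S$ and have amplitudes at most $2a$, and that \eqref{eq:rule} gives amplitudes at least $a'\geq R^{-C}$ on $S'$. Suppose that each packet of $S'$ has at most $2\mu$ parents in $S$, and that each packet of $S$ has children in $S'$ in at most $\lambda K$ intervals. Put
\[
\fm=a\,r_j\rho_j^d\,\#S,\qquad\fm'=a'\,r_{j+1}\rho_{j+1}^d\,\#S'.
\]
Then, for every block $\fb$,
\begin{align}
\fm'&\lesssim\lambda\fm,\label{eq:mass}\\
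a'\,\#(S'\cap\fb)&\lesssim K^{d/2}\mu a,\label{eq:block}\\
a'&\lesssim_\gamma K^{C\gamma}(\fm/\fm')^{d/2}\mu a.\label{eq:dec}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{eq:mass}, apply \eqref{eq:L2} to the packets that have a child in $S'$ with interval $I'$, and sum over $I'$. For \eqref{eq:block}, apply it to the parents of $\fb$.

Estimate \eqref{eq:dec} is refined decoupling \cite{GIOW}. We include a weighted version of the argument from that paper, since our functions are periodic. Let $q=2+4/d$ and $K_1=K^{\gamma/2}$. Fix $I$ and $\theta'$, and keep only the packets of $S$ with interval $I$ and $2\theta\cap2\theta'\neq\varnothing$. Their frequency cubes belong to the dyadic subdivision of a cube $\tau_0$ of side $8/\rho_{j+1}$. For a cube $\tau$ of this subdivision, of side $\ell$, put
\[
|(z,t)|_\tau=\ell\,|z+t\nabla\Phi(c_\tau)|+\ell^2|t|.
\]
Then $|h|_\theta\lesssim|h|_\tau$ when $\theta\subset\tau$. Take a Schwartz function $\chi$ with compact Fourier support and $\chi\geq1$ on $[0,1]$. On $\R^{d+1}$, define the periodic functions
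\[
F_\tau=\chi\Big(\frac{t-t_I}{r_j}\Big)\sum_{v:\,\theta\subset\tau}u_v,\qquad
w_\tau(h)=\sum_{v:\,\theta\subset\tau}\sum_{h_v}\big(1+|h-h_v|_\theta/K_1\big)^{-N},
\]
where $h_v$ runs over the lifts of $(c_Q,t_I)$ and $N=N(\gamma)$ is large. Let $A(\tau)$ be the integral of $|F_\tau|^qw_\tau^{1-q/2}$ over a period. Cubes containing no packet are ignored.

Split $\tau$ into cubes $\tau'$ of side at least $\ell K_1^{-1/2}$. Let $\psi$ be a Schwartz function adapted to $\{|h|_\tau\leq K_1\}$, with Fourier support in the dual box and $\|\psi\|_q=1$. Proposition \ref{prop:BD} and H\"older's inequality give, for each $h_0$,
\[
w_\tau(h_0)^{1-q/2}\|\psi(\cdot-h_0)F_\tau\|_q^q\lesssim_\gamma K_1^{\gamma}\sum_{\tau'}w_{\tau'}(h_0)^{1-q/2}\|\psi(\cdot-h_0)F_{\tau'}\|_q^q .
\]
Each weight here changes by a factor $O((1+|h-h_0|_\tau/K_1)^N)$ between $h_0$ and $h$. Integrating in $h_0$ therefore gives $A(\tau)\lesssim K_1^\gamma\sum A(\tau')$. After $O(1/\gamma)$ steps we have $A(\tau_0)\lesssim K^{C\gamma}\sum_\theta A(\theta)$. By \eqref{eq:decay}, $|F_\theta|\lesssim a^{1/2}\min\{1,w_\theta\}$, so $A(\theta)\lesssim a^{q/2}\int w_\theta$. Summing over $I$ and $\theta'$, we obtain
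\[
\sum A(\tau_0)\lesssim K^{C\gamma}a^{2/d}\fm .
\]

Let $v'=(I',\theta',Q')\in S'$. For every $t\in I'$, the coefficient $g_{v'}$ equals $1_{Q'}P_{\theta'}U(t_{I'}-t)F_{\tau_0}(t)$ up to a bounded factor and a negligible error. Moreover $w_{\tau_0}(h_{v'})\lesssim K^{C\gamma}\mu$, because the packets that are not parents of $v'$ contribute $O(1)$ when $N$ is large. Use \eqref{eq:kernel} and average over $t\in I'$ to get
\[
a'^{q/2}r_{j+1}\rho_{j+1}^d\lesssim K^{C\gamma}\mu^{2/d}\int_{\R^{d+1}}|F_{\tau_0}|^qw_{\tau_0}^{1-q/2}(1+|h-h_{v'}|_{\theta'})^{-d-2}\rmd h .
\]
Summation over $v'$ yields $a'^{2/d}\fm'\lesssim K^{C\gamma}(\mu a)^{2/d}\fm$, which is \eqref{eq:dec}.
\end{proof}

\section{Geometric Estimates}\label{sec:geo}

\subsection{Concentration at Several Times}
An $(E,t,M)$-box with $0\le t\le1$ lies in a $2E$-box, and a family of lines that focuses at time $t$ can give the two boxes the same mass. The next lemma gains $M^{-2/3}$ when each line has to concentrate at several separated times. Its proof splits an anisotropic box into layers of scales, in the spirit of \cite{HS,BH}.

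\begin{lemma}\label{lem:ends}
Let $M\geq2$ and $1/\tau\geq8$ be dyadic, let $\rho>0$, and let $D$ be a positive integer. Let $\nu$ be a finitely supported measure on $\R^4$ giving mass at most $A\,W(E)$ to each $E$-box with $\ell_2\geq\rho$. Let $\mathbb Q$ be a finite family of $(E,t,M)$-boxes with $t\in[0,1)$ and $M\rho\leq\ell_2\leq\ell_1\leq\tau^{-D}\rho$.

Let $\mathcal L$ be the set of lines lying in boxes of $\mathbb Q$ whose times occupy at least $n_D=2(D+1)^25^{D+1}$ dyadic intervals of length $\tau$. Then, with an absolute exponent $C$,
\[
\nu(\mathcal L)\lesssim_D\tau^{-C}M^{-2/3}A\sum_{\mathbb Q}W(E).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1. Normalization.}
Round all semiaxes up to the form $\rho\tau^{-l}$ with $l\in\Z$. This costs a factor $\tau^{-2}$. Each line of $\mathcal L$ now lies in more than $5^D$ boxes with the same semiaxes and $\tau$-separated times. We may treat one pair $(\ell_1,\ell_2)$ at a time.

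Partition the directions $[0,\pi)$ into nested arcs of lengths $\pi\phi$, where $\phi=1,\tau,\dots,\ell_2/\ell_1$. Consider the directions of the major axes of the boxes of a given line. Either two of them lie in the same smallest arc, or some arc has at least six occupied children. In the first case select these two boxes, and put $\phi=\ell_2/\ell_1$. In the second, select three boxes whose directions lie in one arc of length $\pi\phi$ and are pairwise at least $\pi\tau\phi$ apart.

Let $F$ be the ellipse with semiaxes $\ell_1$ and $\phi\ell_1$, directed along an endpoint of the arc. Tile $\R^2$ by rectangles comparable to $F$. Partition $\mathcal L$ according to the arc, the product of two tiles containing the line, the times of the selected boxes to precision $\tau/10$, and their directions to precision $\tau\phi/10$. A selected box lies in a $CF$-box. Hence a given box is selected in $O_D(\tau^{-6})$ parts.

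Fix a part, let $N$ be the number of boxes selected in it, and put $w=\ell_2/(\phi\ell_1)$. Since $w\,W(F)\leq W(E)$, it suffices to bound the mass of the part by
\begin{equation}\label{eq:part}
C\tau^{-C}M^{-2/3}wN\cdot A\,W(F).
\end{equation}
Apply to both $b$ and $y$ a linear map taking $F$ to the unit disc, and divide the restricted measure by $A\,W(F)$. The new measure has total mass $\nu_0\lesssim1$, and gives mass $O(\delta^2)$ to each cube of side $\delta\geq w/M$.

In the first case $w=1$. Two boxes with separated times meet in a set of diameter $O(1/(\tau M))$. Thus $\nu_0^2\lesssim\nu_0\lesssim N^2(\tau M)^{-2}$, which gives \eqref{eq:part}.

\textbf{Step 2. Three layers.}
In the second case, a selected box with time $t$ satisfies, after translation,
\[
|\mathbf e\cdot b|\lesssim1,\qquad|\mathbf n\cdot b|\lesssim w,\qquad
|\mathbf e\cdot(y+tb)|\lesssim1/M,\qquad|\mathbf n\cdot(y+tb)|\lesssim w/M,
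\]
for an orthonormal pair $\mathbf e,\mathbf n$. The boxes fall into three classes. Between different classes, both the times and the directions $\mathbf e$ are separated by $\gtrsim\tau$. Put
\[
\delta_1=\max\{w,1/M\},\qquad\delta_2=\min\{w,1/M\},\qquad\delta_3=\delta_1\delta_2 .
\]
Each box lies within:
\begin{enumerate}
\item $O(\delta_1)$ of a line of direction $(\mathbf e,-t\mathbf e)$;
\item $O(\delta_2)$ of a translate of the plane $\{\mathbf n\cdot b=\mathbf n\cdot y=0\}$ if $w\leq1/M$, and of the plane $\{y+tb=0\}$ otherwise;
\item $O(\delta_3)$ of a hyperplane with normal $(t\mathbf n,\mathbf n)$.
\end{enumerate}
Choose one box from each class. The functional $\mathbf n_3\cdot(y+t_2b)$ vanishes on the second and third directions in (1), and has size $\gtrsim\tau^2$ on the first. By symmetry, these directions have wedge product $\gtrsim\tau^C$. The same argument applies to the three normals in (3). Any two of the planes in (2) are transverse, with angle $\gtrsim\tau$.

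Choose a line at random according to the normalized measure. Let $\cQ_1,\cQ_2,\cQ_3$ be its boxes, and let $Y_l$ be the dyadic cube of side $\delta_l$ containing it. We apply Lemma \ref{lem:entropy} in each layer, conditionally on the preceding cube. In the first layer we take $\vartheta=1/2$ and use Proposition \ref{prop:CV}. In the second, two boxes of different classes both meet $O(\tau^{-C})$ cubes. In the third, three such boxes all meet $O(\tau^{-C}/\delta_1)$ cubes inside a given $Y_2$. Up to errors $O(\log(1/\tau))$, this gives
\begin{gather*}
\sum_i\II(Y_1;\cQ_i)\geq2\HH(Y_1),\qquad
\sum_i\II(Y_2;\cQ_i\mid Y_1)\geq\tfrac32\HH(Y_2\mid Y_1),\\
\sum_i\II(Y_3;\cQ_i\mid Y_2)\geq\HH(Y_3\mid Y_2)+\log\delta_1 .
\end{gather*}
Add these inequalities and use the chain rule. Since $\HH(Y_l)\geq\log(\nu_0\delta_l^{-2})-O(1)$, we get, with the same error,
\[
3\log N\geq\tfrac12\HH(Y_1)+\tfrac12\HH(Y_2)+\HH(Y_3)+\log\delta_1\geq\log\big(\nu_0^2\delta_1^{-2}\delta_2^{-3}\big).
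\]
As $\nu_0\lesssim1$, it follows that $\nu_0\lesssim\tau^{-C}N\delta_1^{2/3}\delta_2\leq\tau^{-C}NwM^{-2/3}$. This is \eqref{eq:part}.
\end{proof}

\subsection{A Multiplicity Bound for Arbitrary Branching}
Consider a sequence of dyadic numbers $R\to\infty$. From now on, logarithms and entropies are taken to base $R$.

For each $R$, let $T\in[0,R)$ be random, and let $V$ be a random label determining a line $y_V(t)=y_V(0)+tb_V$ in $\R^2$, with $|b_V|\lesssim1$ and $|y_V(0)|\lesssim R$. Let $I_\sigma$ be the longest dyadic interval containing $T$ of length at most $R^{1-\sigma}$. Fix $0\leq\sigma_0\leq\sigma_1\leq1$ and dyadic numbers
\[
r=R^{1-\sigma_0+o(1)},\qquad\rho=R^{1-\sigma_1+o(1)}.
\]
A \emph{test} is an event
\[
\{T\in I,\ \ |I|b_V\in b_0+E,\ \ y_V(t_I)\in y_0+E\},
\]
where $I$ is dyadic and $E$ has semiaxes at least $\rho$. Let $Y$ be the dyadic cube of side $\rho$ in $\R^3$ containing $(y_V(T),T)$.

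\begin{theorem}\label{thm:geo}
Suppose that $V$ determines the dyadic interval of length $r$ containing $T$, and that each test with $|I|=r$ has probability at most $A|E|$. Let $G$ be nondecreasing and $1$-Lipschitz on $[\sigma_0,\sigma_1]$, and vanish exactly at $\sigma_0$. Suppose that, for all $\sigma_0\le\sigma<\sigma'\le\sigma_1$ and $\eta>0$,
\begin{equation}\label{eq:branch}
\PP(I_{\sigma'}\mid V,I_\sigma)\leq R^{G(\sigma)-G(\sigma')+\eta}
\end{equation}
with probability tending to one. Then
\[
\II(V;Y)\geq-\log(A\rho^2)-\Big(\sigma_1-\sigma_0-G(\sigma_1)+\frac13\big|\{G'=0\}\big|\Big)-o(1).
\]
\end{theorem}

Here $R^{G(\sigma_1)-(\sigma_1-\sigma_0)}$ plays the role of the shading density $\lambda$. The last term in the bracket is the excess over the multiplicity bound $\lambda^{-1}$.

\begin{proof}
\textbf{Step 1. Regularization.}
Let $\Gamma\ge0$ be the quantity in the bracket. We may assume $A\rho^2\leq1$. Put $\iota_\sigma=-\log\PP(I_\sigma\mid V)$. We claim that, for each $\zeta>0$, the event
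\begin{equation}\label{eq:bad}
\PP(Y)>A\rho^2R^{\Gamma+\zeta-\iota_{\sigma_1}}
\end{equation}
has probability tending to zero. The theorem follows by taking expectations, because $\iota_{\sigma_1}$ is uniformly integrable and $\HH(Y\mid V)\leq\mathbb E\iota_{\sigma_1}+o(1)$.

Suppose that the claim fails along a subsequence. The inequality $\iota_{\sigma'}-\iota_\sigma>\sigma'-\sigma+\eta$ has probability $O(R^{-\eta})$. Pigeonhole the values of $\iota_\sigma$ on a grid that is refined slowly, and pass to a further subsequence. We obtain an event $\Omega$ of probability $R^{-o(1)}$ on which \eqref{eq:bad} holds and $\iota_\sigma=h(\sigma)+o(1)$ uniformly in $\sigma$. Here $h$ is Lipschitz, $h(\sigma_0)=0$ and $G'\leq h'\leq1$.

Call a sequence of measures $\nu\leq\PP|_\Omega$ \emph{large} if its total mass is $|\nu|=R^{-o(1)}$. Let $c(\sigma)$ be the infimum of the numbers $c$ for which some large $\nu$ gives mass at most $R^cA\,W(E)$ to all tests with $|I|=|I_\sigma|$. Only semiaxes up to $R^2$ need to be considered. The function $c$ is bounded below, and $c(\sigma_0)\leq0$. We will show that
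\begin{equation}\label{eq:c}
c(\sigma_1)\leq\int_{\{h'>0\}}(1-2h')+\frac43\big|\{h'=0\}\big|+11\kappa .
\end{equation}
The right side is at most $\Gamma-h(\sigma_1)+11\kappa$. So some large $\nu$ gives each value of $Y$ mass at most $A\rho^2R^{\Gamma-h(\sigma_1)+12\kappa}$. By \eqref{eq:bad}, $Y$ takes at most $(A\rho^2)^{-1}R^{h(\sigma_1)-\Gamma-\zeta+o(1)}$ values on $\Omega$. This is a contradiction once $12\kappa<\zeta$.

\textbf{Step 2. Three bounds for the increments.}
Fix $\sigma<\sigma'$, put $M=|I_\sigma|/|I_{\sigma'}|$, and let $\nu$ be large. A test at depth $\sigma'$ with ellipse $E$ lies in a test at depth $\sigma$ with ellipse $2ME$. Hence
\begin{equation}\label{eq:c1}
c(\sigma')\leq c(\sigma)+2(\sigma'-\sigma).
\end{equation}
Delete the values of $(V,I_\sigma)$ whose $\nu$-mass is less than $|\nu|/2$ times their probability. At least half of $\nu$ remains. Condition it on a remaining value, and let $\sigma''\geq\sigma$. Then $I_{\sigma''}$ takes at most $R^{h(\sigma'')-h(\sigma)+o(1)}$ values, each with probability at most $R^{h(\sigma)-h(\sigma'')+o(1)}$.

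On each interval $I$ of depth $\sigma$, rescale time to $[0,1)$, so that the line becomes $(|I|b_V,y_V(t_I))$. Tests at depth $\sigma$ become $E$-boxes, and tests at depth $\sigma'$ become $(ME,t,M)$-boxes.

Suppose that $h'(\sigma)=\alpha>0$ and that $\sigma'$ is close to $\sigma$. Then condition (1) of Proposition \ref{prop:OAI} holds for the normalized restriction of $\nu$ to $I$. Dilate the lines by $M^{-D}/\rho$, with $D$ large and fixed, and apply that proposition on each $I$, with $\eta\to0$ slowly. Since $W(ME)=M^2W(E)$, we obtain
\begin{equation}\label{eq:c2}
c(\sigma')\leq c(\sigma)+(1-2\alpha+11\kappa)(\sigma'-\sigma).
\end{equation}

Suppose instead only that $h(\sigma+\eta)>h(\sigma)$ for some $0<\eta<\sigma'-\sigma$. We claim that
\begin{equation}\label{eq:c3}
c(\sigma')\leq c(\sigma)+\tfrac43(\sigma'-\sigma)+C\eta .
\end{equation}
Let $\tau\sim R^{-\eta}$ be dyadic. Fix $I$, and suppose that $E$-boxes have mass at most $A'W(E)$. As long as some event $\{t\leq T<t+1/M\}\cap\cQ$, with $\cQ$ an $(E,t,M)$-box, has remaining mass greater than $\tau^{-C-1}M^{-2/3}A'W(E)$, delete that event. Here $C$ is the exponent of Lemma \ref{lem:ends}. The deleted boxes satisfy
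\[
\tau^{-C}M^{-2/3}A'\sum W(E)\leq\tau\,\nu(T\in I).
\]
By the lemma, the lines that lie in deleted boxes in at least $n_D$ intervals of length $\tau$ carry a fraction $O(\tau)$ of the mass. Every other label loses a fraction $o(1)$ of its mass, since each interval of length $\tau$ has conditional probability $o(1)$. The remaining measure is large, and this proves \eqref{eq:c3}.

\textbf{Step 3. Integration.}
By \eqref{eq:c1}, $c(\sigma)-2\sigma$ is nonincreasing. So the increment of $c$ over any interval is at most the integral of $c'$. By \eqref{eq:c2}, $c'\leq1-2h'+11\kappa$ almost everywhere on $\{h'>0\}$.

Let $O$ be the open set on which $h$ is locally constant. All but countably many $\sigma\notin O$ satisfy $h(\sigma+\eta)>h(\sigma)$ for every $\eta>0$. By \eqref{eq:c3}, $c'\leq4/3$ almost everywhere outside $O$.

Finally, let $(\sigma,\sigma')$ be a component of $O$. Since $h\geq G$, we have $\sigma>\sigma_0$, and $h(\sigma)>h(\sigma-\eta)$ for small $\eta$. So \eqref{eq:c3} applies on $[\sigma-\eta,\sigma']$. Use it for finitely many components, and use the bounds for $c'$ elsewhere. Letting $\eta\to0$ and then exhausting $O$ proves \eqref{eq:c}.
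\end{proof}

\section{Proof of the Broad Estimate}\label{sec:proof}

We prove Proposition \ref{prop:broad}. Choose $\gamma>0$ small in terms of $\varepsilon$, $B$ and $m$, and an integer $k>1+1/\gamma$. Exponents denoted by $C$ depend only on $m$ and $B$.

Suppose that the estimate fails along a sequence with $R\to\infty$. Let $J\to\infty$ through even integers, so slowly that all constants depending on $J$, and all powers of $\ln R$ with exponents depending on $J$, are $R^{o(1/J)}$. After increasing $R$ and the period $L$ by factors at most $4^J$, we may assume that $R=K^J$ as in Section \ref{sec:packets}. Logarithms are to base $R$, so $\log K=1/J$.

\medskip
\noindent\textbf{Step 1. Discretization.}
The set where $\min_i|U(t)f_i|\leq1$ contributes at most $R\|f_1\|_2^2$. Let $X$ be a unit cube of space-time meeting the complement of this set. By \eqref{eq:decay}, for each $i$ there is a packet $v^i(X)$ of level $J$, with the same time interval as $X$ and within distance $K^\gamma$ of it, whose amplitude is $\gtrsim\sup_X|U(t)f_i|^2$.

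At a cost $R^{o(1)}$, we fix the frequency cube of $v^i(X)$ and its position relative to $X$. We may compute all coefficients from level $0$ by the rule \eqref{eq:rule}.

Now divide the cubes $X$ according to the square of side $R$ containing their $y$-variable. A square is reached only by packets of level $0$ within distance $CR$. Hence for some square, which we translate to the origin,
\begin{equation}\label{eq:fail}
\mathcal N:=\sum_{X}\min_i\,a_{v^i(X)}^{p_c/2}\geq R^{\varepsilon/2}\fm,\qquad\fm:=R\sum_i\sum_{v\text{ of level }0}\|g_v^i\|_2^2>0 ,
\end{equation}
where only these cubes and packets are kept. If $\fm\leq R$, then \eqref{eq:L2} bounds all amplitudes by $2^J$ and gives $\mathcal N\leq R^{o(1)}\fm$. So $\fm\geq R$. Each of the $k$ families has at most $R^C$ paths.

\medskip
\noindent\textbf{Step 2. Selection of packets.}
A \emph{selection} consists of a set $\cX$ of cubes and, for each family $i$ and level $j<J$, a set $S^i_j$ of packets. We put $S^i_J=v^i(\cX)$. The coefficients are recomputed by \eqref{eq:rule}, with those outside $S^i_j$ set to zero at each level. This defines $\mathcal N$ for the selection. Let $\Pi_i$ be its number of paths in family $i$.

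Following an idea from \cite{OAI1}, we penalize paths: we start from a selection that maximizes $\mathcal N/(\Pi_1\cdots\Pi_k)^{\gamma/k}$. It has $\mathcal N\geq R^{\varepsilon/2-C\gamma}\fm$. If one of its sets is split into $l$ classes, some class retains a fraction $l^{-C}$ of $\mathcal N$. By maximality, a subselection that retains a fraction $K^{-o(1)}$ of $\mathcal N$ also retains a fraction $K^{-o(1)}$ of every $\Pi_i$. We make two passes of dyadic pigeonholing in each family, and omit the index $i$.

In the first pass we take $j=J-1,\dots,0$. We restrict $S_{j+1}$ to blocks from which comparably many paths lead to level $J$. Then we restrict $S_j$ to packets from which comparably many paths lead to level $J$. Let $\PP'$ be the uniform measure on the paths present at the end of this pass. A packet has only $O(K^{d\gamma})$ blocks of children in each interval. Consequently there are numbers $1\leq n_j\leq K$ such that:
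\begin{enumerate}
\item each $v\in S_j$ has children in $S_{j+1}$ in $O(K^{d\gamma}n_j)$ intervals;
\item under $\PP'$, given the path up to level $j$, each interval of level $j+1$ has probability at most $1/n_j$.
\end{enumerate}

In the second pass we take $j=0,\dots,J$. We restrict $S_j$ so that its amplitudes lie in $[a_j,2a_j)$ and, if $j\geq1$, its packets have between $\mu_{j-1}$ and $2\mu_{j-1}$ parents. Amplitudes below $R^{-C}$ may be discarded. Later restrictions do not disturb these two properties or property (1). In the end,
\begin{equation}\label{eq:fail2}
\mathcal N\geq R^{\varepsilon/2-C\gamma}\fm .
\end{equation}

Choose $X$ uniformly in $\cX$, and let $T$ be the left endpoint of its time interval. Put $V_J=v(X)$, and choose $V_j$ uniformly among the parents of $V_{j+1}$ in $S_j$. This is a Markov chain, and the law of $X$ is the same in all families. Every path has probability at most $2^J/\Pi$, so the law $\PP$ of the chain satisfies
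\begin{equation}\label{eq:law}
\PP\leq K^{o(1)}\PP',\qquad\PP(V_j=v)\leq K^{o(1)}/\#S_j .
\end{equation}
For the second bound, look at the moment when $S_j$ is restricted in the second pass. At that moment its packets lie on the same number of paths up to a factor $2^{J+1}$, and a fraction $K^{-o(1)}$ of all these paths survives.

Write $[T]_s$ for the dyadic interval of length $s$ containing $T$, and put
\[
\fm_j=a_jr_j\rho_j^d\,\#S_j,\qquad\Delta_j=\log(\fm_j/\fm_{j+1}).
\]
In the following inequalities, $\preceq$ means $\leq$ up to an error $C\gamma/J$. Property (1) and \eqref{eq:mass} give the first inequality below. The second follows from property (2), since $\PP$ has relative entropy $o(1/J)$ with respect to $\PP'$:
\begin{equation}\label{eq:nj}
\log(K/n_j)\preceq\Delta_j,\qquad\log n_j\preceq\HH([T]_{r_{j+1}}\mid V_j).
\end{equation}

Pass to a subsequence along which, in each family, $\sum_{j<\sigma J}\log n_j$ converges uniformly to a nondecreasing $1$-Lipschitz function $G(\sigma)$ on $[0,1]$. Define
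\[
D(\sigma)=\sigma-G(\sigma),\quad\sigma_0=\max\{\sigma:G(\sigma)=0\},\quad\sigma_1=\frac{1+\sigma_0}2,\quad j_0=\lfloor\sigma_0J\rfloor .
\]
Since $k>1+1/\gamma$, two of the families have values of $\sigma_0$ within $\gamma$ of each other. We keep these two, and mark the objects of the second with a tilde.

\medskip
\noindent\textbf{Step 3. One-step estimates.}
Let $B_j$ be the dyadic space-time cube of side $\rho_j$ containing $X$, and put
\[
A_j=\log a_j+\HH(V_j\mid B_j).
\]
This quantity measures the square function of level $j$ on $B_j$. Let $j\leq J-2$, and let $\fb$ be the block of $V_{j+1}$. Since $\rho_j\leq r_{j+1}$, the pair $(V_j,B_j)$ determines $\fb$ up to $O(K^{d\gamma})$ choices. Also $\HH(V_j\mid V_{j+1},X)\geq\log\mu_j$. Hence
\begin{equation}\label{eq:parents}
\log(\mu_ja_j)+\HH(\fb\mid B_j)\preceq A_j .
\end{equation}
By \eqref{eq:path}, the pair $(\fb,B_{j+1})$ determines $V_{j+1}$ up to $O(K^{d\gamma})$ choices. So $\HH(V_{j+1}\mid B_{j+1})\preceq\HH(\fb\mid B_j)$, and \eqref{eq:dec} gives our first estimate,
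\begin{equation}\label{eq:first}
A_{j+1}\preceq A_j+\frac d2\Delta_j .
\end{equation}

For the second estimate, start from the identity
\[
\HH(V_{j+1}\mid B_{j+1})=\HH(\fb\mid B_j)+\HH(V_{j+1}\mid\fb,B_j)-\II(V_{j+1};B_{j+1}\mid B_j).
\]
Bound the middle term by \eqref{eq:block} and use \eqref{eq:parents}. This gives
\begin{equation}\label{eq:spread}
A_{j+1}\preceq A_j+\frac d{2J}-\II(V_{j+1};B_{j+1}\mid B_j).
\end{equation}

We now use transversality. By \eqref{eq:path} and ellipticity, the velocities of $V_{j+1}$ and $\widetilde V_{j+1}$ differ by $\gtrsim c$. Also $B_{j+1}$ lies within $O(K^\gamma\rho_{j+1})$ of both axes. As $\rho_j\leq L$, the axes wind $O(1)$ times during the time interval of $B_j$. So, given $B_j$, any two such packets are compatible with $O_c(K^{C\gamma})$ values of $B_{j+1}$. Lemma \ref{lem:entropy} yields
\[
\HH(B_{j+1}\mid B_j)\preceq\II(V_{j+1};B_{j+1}\mid B_j)+\II(\widetilde V_{j+1};B_{j+1}\mid B_j),
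\]
that is,
\begin{equation}\label{eq:trans}
\HH(B_{j+1}\mid\widetilde V_{j+1},B_j)\preceq\II(V_{j+1};B_{j+1}\mid B_j).
\end{equation}
The pair $(\widetilde V_{j+1},[T]_{\rho_j})$ determines $B_j$ up to $O(K^{d\gamma})$ choices. Up to $C\gamma/J$, the left side of \eqref{eq:trans} is therefore at least
\[
\HH([T]_{\rho_{j+1}}\mid\widetilde V_{j+1},[T]_{\rho_j})\geq\HH([T]_{\rho_{j+1}}\mid\widetilde V_l,[T]_{\rho_j})=:\frac1{2J}-\epsilon_j,
\qquad l=\Big\lfloor\frac{J+j}2\Big\rfloor .
\]
The inequality here is the Markov property, since $l\geq j+1$. We define $\epsilon_{J-1}$ by the same formula. Combining this with \eqref{eq:spread} and \eqref{eq:nj}, we obtain the second estimate,
\begin{equation}\label{eq:second}
A_{j+1}\preceq A_j+\frac d2\Delta_j+\frac d2\log n_j-\frac1{2J}+\epsilon_j .
\end{equation}

The numbers $\epsilon_j$ are nonnegative. For $j=2l-J$ we have $\rho_j=r_l$ and $\rho_{j+2}=r_{l+1}$. Hence
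\[
\epsilon_j+\epsilon_{j+1}=\frac1J-\HH([T]_{r_{l+1}}\mid\widetilde V_l)\preceq\log(K/\widetilde n_l),
\]
and therefore
\begin{equation}\label{eq:eps}
\sum_{j\geq j_0}\epsilon_j\leq\widetilde D(1)-\widetilde D(\sigma_1)+C\gamma .
\end{equation}

\medskip
\noindent\textbf{Step 4. Geometric estimate.}
We apply Theorem \ref{thm:geo} with $V=V_{j_0}$, $r=r_{j_0}$ and $\rho=\rho_{j_0}$. The line $y_V$ is the $y$-component of the axis of $V$.

By property (2), condition \eqref{eq:branch} holds everywhere for $\PP'$. Moreover,
\[
\frac{\PP(I_{\sigma'}\mid V,I_\sigma)}{\PP'(I_{\sigma'}\mid V,I_\sigma)}
=\frac{\PP(V,I_{\sigma'})}{\PP'(V,I_{\sigma'})}\cdot\frac{\PP'(V,I_\sigma)}{\PP(V,I_\sigma)} .
\]
The first factor is at most $K^{o(1)}$, and the second has expectation at most one. So \eqref{eq:branch} holds for $\PP$ with probability tending to one.

Next consider the packets of $S_{j_0}$ belonging to a test with $|I|=r$ and ellipse $E$. By \eqref{eq:path}, the $y$-positions of their ancestors at level $0$ lie in one translate of $CK^\gamma(R/r)E$. By \eqref{eq:adm} and \eqref{eq:kernel}, the squared norms of the coefficients of these ancestors add up to at most $R^{m/2+o(1)}(R/r)^2|E|$. By \eqref{eq:L2}, the number of packets in the test is at most this quantity divided by $a_{j_0}\rho^d$. In view of \eqref{eq:law}, we may take
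\[
A\rho^2=\frac{R^{o(1)}(R/r)^{1+d/2}}{a_{j_0}\,\#S_{j_0}} .
\]

The cube $B_{j_0}$ determines $Y$ up to $R^{o(1)}$ choices. Hence
\[
A_{j_0}\leq\log(a_{j_0}\#S_{j_0})-\II(V;Y)+o(1).
\]
With $Z=\{\sigma\in[\sigma_0,\sigma_1]:G'(\sigma)=0\}$, Theorem \ref{thm:geo} now gives
\begin{equation}\label{eq:start}
A_{j_0}\leq\frac d2\sigma_0+D(\sigma_1)+\frac13|Z|+o(1).
\end{equation}

\medskip
\noindent\textbf{Step 5. Conclusion.}
Choose a finite union of intervals $Z'\subset[\sigma_0,\sigma_1]$ with $|Z\triangle Z'|\leq\gamma$. For $j_0\leq j\leq J-2$, use \eqref{eq:second} if $j/J\in Z'$, and use \eqref{eq:first} otherwise. The last step changes $\log a_j$ by at most $O(1/J)$, by \eqref{eq:block}.

The sum of $\log n_j$ over $j/J\in Z'$ tends to $\int_{Z'}G'\leq\gamma$. Since $G(\sigma_0)=0$, \eqref{eq:nj} gives $\sigma_0\leq\sum_{j<j_0}\Delta_j+C\gamma$. Put $\Delta=\log(\fm_0/\fm_J)$. Using \eqref{eq:eps} and \eqref{eq:start}, we find
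\[
\log a_J\leq\frac d2\Delta+D(\sigma_1)+\widetilde D(1)-\widetilde D(\sigma_1)+\Big(\frac13-\frac12\Big)|Z|+C\gamma .
\]
Drop the term containing $|Z|$, and add the same inequality with the two families interchanged. We have $|\sigma_1-\widetilde\sigma_1|\leq\gamma$, and \eqref{eq:nj} gives $D(1)\leq\Delta+C\gamma$ and $\widetilde D(1)\leq\widetilde\Delta+C\gamma$. Therefore
\[
\log a_J+\log\widetilde a_J\leq\frac{d+2}2(\Delta+\widetilde\Delta)+C\gamma .
\]
So one of the two families, say the first, satisfies $a_J^{2/(d+2)}\leq R^{C\gamma}\fm_0/\fm_J$. Since $p_c/2=1+2/(d+2)$,
\[
\mathcal N\lesssim a_J^{p_c/2}\,\#\cX=a_J^{2/(d+2)}\fm_J\leq R^{C\gamma}\fm_0\leq R^{C\gamma}\fm .
\]
For small $\gamma$ this contradicts \eqref{eq:fail2}. Proposition \ref{prop:broad} is proved, and with it Theorems \ref{thm:main} and \ref{thm:phases}. \qed

\end{document}
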